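# Hypergeometric formulas for the roots of every slope of toric exponential sums

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adolphson and Sperber expressed the unit root of an arbitrary toric exponential sum as a special value of a ratio of $A$-hypergeometric series. We extend their formula to the roots of higher slope. Their series is the corner entry of an explicit infinite matrix of hypergeometric series, and the Schur complements of this matrix give the slope factors of the $L$-function on the ordinary locus. The set of monomials is arbitrary, multiplicative characters are allowed, and neither nondegeneracy nor a lower bound on $p$ is assumed.

## 1. Introduction

Let $A\subset\mathbb Z^n$ be a finite set spanning $\mathbb R^n$, and let $f_\Lambda=\sum_{a\in A}\Lambda_aX^a$. Adolphson and Sperber [AS12] proved that the $L$-function of the exponential sum of $f_{\bar\lambda}$ on the torus over $\mathbb F_{p^e}$ has a unique unit root, equal to
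$$\prod_{i=0}^{e-1}\mathcal F(\lambda^{p^i}),\qquad \mathcal F(\Lambda)=\frac{F_0(\pi\Lambda)}{F_0(\pi\Lambda^p)} .$$
Here $F_0$ is the constant term in $X$ of $\exp f_\Lambda$, $\pi^{p-1}=-p$, and $\lambda$ is the Teichmüller lift of $\bar\lambda$.

**Previous results.** The strongest later results that I know are of three kinds.

* *First slope, general families.* There are hypergeometric formulas for the roots of smallest slope of hypersurfaces [AS17, AS20, BV2]. There are also formulas for the unit root of unit root $L$-functions [HS] and of partial toric sums [Pa].
* *All slopes, special families.* Adolphson, Sperber and Zhang [ASZ] recently gave formulas for all roots of the $n$-variable hyperkloosterman sums, assuming $p>n+1$. They report that H. Zhang had done the same for generalized Airy sums.
* *Related structure.* Beukers and Vlasenko [BV3] construct higher-slope quotients of level $k<p$ for hypersurfaces, assuming higher Hasse–Witt conditions. Bai, Pomerleano and Seidel [BPS] determine, for odd $p$, the Frobenius structure attached to a smooth toric Fano variety in terms of the $p$-adic gamma function.

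**What is new.** Theorem 1 gives formulas for roots of higher slope for every $A$, also with multiplicative twists. Its first case is the theorem of [AS12]. It has the following consequences.

* If $p\equiv1$ modulo an explicit integer $D$, it gives every slope factor of the $L$-function for all $\bar\lambda$ off an explicit hypersurface (Corollary 2).
* For untwisted sums with a regular unimodular triangulation, $D=1$ and every prime is allowed. This includes the zeta functions of generic toric hypersurfaces of every degree and dimension.
* For simplicial $A$, the only condition on $\bar\lambda$ is that the vertex coefficients be nonzero, and the formulas reduce to Wronskians. In particular we obtain all hyperkloosterman roots in every characteristic (§7).

The theorem concerns vertices where the Newton polygon meets the Hodge polygon, and says nothing about other vertices. Some condition on $p$ is unavoidable in such a statement. For $A=\{3\}$ and $p\equiv2\pmod 3$, the slopes are $0,\frac12,\frac12$ rather than $0,\frac13,\frac23$.

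**Sources of the method.** The contraction argument is a matrix version of the one in [D69, AS12], and block factorization of solution matrices goes back to [D71]. The series are Taylor coefficients of the $\Gamma$-series of [GKZ], organized by a triangulation as in [St, BH]. Lemma 7 is a form of Boyarsky's computation [Bo]. Lemma 5 is a version of Wan's generic ordinarity theorems [W], proved here directly.

## 2. The theorem

We normalize $\operatorname{ord}p=1$. For $u\in\mathbb R^A$ put $Au=\sum u_aa$ and $|u|=\sum u_a$. Inequalities, integer parts and fractional parts of vectors are taken coordinatewise. We write $X_{IJ}$ for a block of a matrix $X$, and $[s^j]$ for a Taylor coefficient.

### The sums

Let $p$ be any prime. Put $\theta(t)=\exp\pi(t-t^p)$ and $\zeta=\theta(1)$, a primitive $p$-th root of unity. Let $q=p^e$, $\gamma\in(q-1)^{-1}\mathbb Z^n$ and $\bar\lambda\in\mathbb F_q^A$. With $\hat x$ the Teichmüller lift and Tr the absolute trace, put
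$$\Sigma_m=\sum_{x\in(\mathbb F_{q^m}^\times)^n}\hat x^{-(q^m-1)\gamma}\,\zeta^{\operatorname{Tr}f_{\bar\lambda}(x)} .$$
Every multiplicative character of $(\mathbb F_q^\times)^n$ arises from some $\gamma$. Define
$$L(T)=\exp\sum_{m\ge1}\Sigma_m\frac{T^m}m,\qquad \mathscr C(T)=\exp\Big(-\sum_{m\ge1}\frac{\Sigma_m}{(q^m-1)^n}\frac{T^m}m\Big).$$
The series $\mathscr C$ is Dwork's Fredholm determinant, so it is $p$-adically entire. Expanding $(q^m-1)^n$ gives
$$L(T)^{(-1)^{n+1}}=\prod_{j=0}^n\mathscr C(q^jT)^{(-1)^j\binom nj}.\tag{1}$$
The *slope* of a reciprocal zero or pole $\omega$ is $(\operatorname{ord}\omega)/e$, and Newton polygons are normalized accordingly.

### Index sets

Let $C$ be the cone generated by $A$. For $\mu\in C$ let $w(\mu)=\min\{|u|:u\ge0,\ Au=\mu\}$.

A *circuit* is a nonzero $\ell\in\mathbb R^A$ of minimal support subject to $A\ell=0$. Fix $h\in\mathbb R_{>0}^A$, with coordinates linearly independent over $\mathbb Q$, such that $h\cdot\ell>0$ for every circuit with $|\ell|>0$. There are finitely many circuits up to scaling, so any generic $h$ near $(1,\dots,1)$ will do.

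For rational $\mu\in C$, let $v(\mu)$ be the vector $u\ge0$ with $Au=\mu$ that minimizes $h\cdot u$. It is unique and rational, and $|v(\mu)|=w(\mu)$ (Lemma 3). Geometrically, $h$ defines a regular triangulation of the facets of $\Delta=\operatorname{conv}(A\cup\{0\})$ that miss $0$, and $v(\mu)$ lists the coordinates of $\mu$ in the simplicial cone containing it.

Put $M^{(i)}=C\cap(p^i\gamma+\mathbb Z^n)$, which is periodic in $i$, and $M=\bigcup_iM^{(i)}$. Let $D$ be a common denominator of the $v(\mu)$, $\mu\in M$. If $\gamma=0$ and the triangulation is unimodular, we may take $D=1$. For $\mu\in M^{(i)}$ define
$$\mu'=A\big(\lfloor v(\mu)\rfloor+\{p\,v(\mu)\}\big)\in M^{(i+1)}.$$

A finite set $S\subset M$ is **admissible** if

1. whenever $\mu\in S$, $\nu\in M$, $\nu-\mu\in\mathbb Z^n$ and $w(\nu)\le w(\mu)$, we have $\nu\in S$;
2. the map $\mu\mapsto\mu'$ permutes $S$.

For nonempty admissible $S$, the sets $S^{(i)}=S\cap M^{(i)}$ have a common size $r(S)$. Let $k(S)$ and $y(S)$ be the means, over a period, of $k_i=\max w(S^{(i)})$ and of $\sum_{\mu\in S^{(i)}}w(\mu)$ respectively. The point $(r(S),y(S))$ is a vertex of the Hodge polygon.

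Fix $\varpi$ with $\varpi^D=\pi$. Put $\pi^x=\varpi^{Dx}$, $K=\mathbb Q_p(\varpi)$ and $\mathcal O=\mathbb Z_p[\varpi]$.

### Three explicit objects

**The hypergeometric matrix.** Write a rational $x\ge0$ as $x=j+c$ with $j=\lfloor x\rfloor$. Put
$$b(x,u)=[s^j]\,\frac{\Gamma(1-c+s)}{\Gamma(1+u+s)}\quad\text{if }u\in-c+\mathbb Z,$$
and $b(x,u)=0$ otherwise. For $u=m-c$ the quotient is the rational function
$$\prod_{l=1}^m(s+l-c)^{-1}\quad(m\ge0),\qquad\prod_{l=m+1}^0(s+l-c)\quad(m<0).\tag{2}$$
For $\mu,\nu\in M$ define
$$Y_{\mu\nu}(\Lambda)=\sum_{u\in\mathbb Q^A,\ Au=-\nu}\ \prod_{a\in A}b\big(v(\mu)_a,u_a\big)\,\Lambda^u .$$
These series have rational coefficients independent of $p$. They are the log-free parts of the series obtained from the $A$-hypergeometric $\Gamma$-series by differentiating with respect to the exponents. In particular $Y_{00}=F_0$.

**The constant matrix.** Let $\mu$ lie in an admissible set. Write $v(\mu)=j+c$ with $j=\lfloor v(\mu)\rfloor$, and put $c'=\{pc\}$. With $\Gamma_p$ denoting Morita's gamma function, put
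$$G_{\mu\nu}=p^{|j|}\pi^{(p-1)|c|}\prod_{a\in A}[s^{j_a-i_a}]\,\Gamma_p(c'_a-s)$$
if $v(\nu)=i+c'$ with $i\in\mathbb N^A$ and $i\le j$. Put $G_{\mu\nu}=0$ otherwise.

**The Hasse polynomial.** Let $\mathrm{AH}(t)=\exp(\sum_{i\ge0}t^{p^i}/p^i)=\sum\epsilon_mt^m\in\mathbb Z_p[[t]]$. Put $\epsilon_u=\prod_a\epsilon_{u_a}$ for $u\in\mathbb N^A$, and $\epsilon_u=0$ for other $u$. Define
$$H_S(\Lambda)=\det\Bigg(\sum_{\substack{Au=p\mu-\nu\\ |u|=pw(\mu)-w(\nu)}}\epsilon_u\Lambda^u\Bigg)_{\mu,\nu\in S}\in\mathbb Z_p[\Lambda].$$
We set $H_\emptyset=1$ and $k(\emptyset)=-\infty$.

### Analytic continuation

Call a subset of $D^{-1}\mathbb Z^A$ *left-finite* if it meets every half-space $h\cdot u\le t$ in a finite set. Over a field $F$, the series $\sum c_u\Lambda^u$ with left-finite support form a field $F((\Lambda))$.

Let $\mathcal N$ be the ring of series over $\mathcal O$ whose support is left-finite modulo each power of $\varpi$. It is $\varpi$-adically complete, and $\mathcal N/\varpi=\mathbb F_p((\Lambda))$.

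Let $H\in\mathbb Z_p[\Lambda]$ be nonzero modulo $p$, and let $\mathcal R_H$ be the $p$-adic completion of $\mathcal O[\Lambda,1/H]$. Its elements are analytic functions on
$$\mathcal D_H=\{\lambda\in\mathbb C_p^A:\ \operatorname{ord}\lambda_a\ge0\text{ for all }a,\ \operatorname{ord}H(\lambda)=0\}.$$
Since $H$ is a unit of $\mathcal N$, there is an expansion map $\mathcal R_H\to\mathcal N$. It is injective modulo $\varpi$, hence injective with closed image. A series *continues analytically to* $\mathcal D_H$ if it lies in $\mathcal R_H[1/p]$. If $H$ is a monomial, this just means that it is a Laurent series converging on $\mathcal D_H$.

### Statement

Let $S_-\subsetneq S$ be admissible and put $J=S\setminus S_-$. All finite principal blocks of $Y$ are invertible over $\mathbb Q((\Lambda))$ (Lemma 4). So we may define
$$Y_J=Y_{JJ}-Y_{JS_-}Y_{S_-S_-}^{-1}Y_{S_-J},\qquad \mathcal F_J(\Lambda)=Y_J(\pi\Lambda^p)^{-1}\,G_{JJ}\,Y_J(\pi\Lambda).$$
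For a square matrix $X(\Lambda)$ indexed by a subset of $M$, let $X_\lambda$ be the block of $X(\lambda^{p^{e-1}})\cdots X(\lambda^p)X(\lambda)$ with indices in $M^{(0)}$. If $\gamma=0$, this is the whole product.

**Theorem 1.** *Let $p$ be any prime, let $S_-\subsetneq S$ be admissible, and put $H=H_{S_-}H_S$.*

(a) *$H_S$ is nonzero modulo $p$. The point $(r(S),y(S))$ is a vertex of the Newton polygon of $\mathscr C$ if and only if $H_S(\bar\lambda)\ne0$.*

(b) *The entries of $\mathcal F_J$ continue analytically to $\mathcal D_H$.*

(c) *If $H(\bar\lambda)\neq0$, the factor of $\mathscr C(T)$ formed by its reciprocal zeros with slope in $(k(S_-),k(S)]$ is*
$$\det\big(1-T\,(\mathcal F_J)_\lambda\big).$$

For $\gamma=0$, the set $S=\{0\}$ is admissible for every $p$, with $H_S=1$ and $G_{00}=1$. This case, with $S_-=\emptyset$, is the theorem of [AS12]. For $A=\{1\}$ and $S=M\cap[0,1)$, we have $Y_{\mu\mu}=\Lambda^{-\mu}$ and obtain the Gross–Koblitz formula.

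Suppose now that $p\equiv1\pmod D$. Then $\mu'=\mu$ for all $\mu$, so all the sets $\{w<k\}$ and $\{w\le k\}$ are admissible. Write $Y_k,\mathcal F_k$ for the matrices with $J=\{w=k\}$; empty determinants are $1$. The block $G_{JJ}$ is diagonal, and for $D=1$ we simply have
$$\mathcal F_k(\Lambda)=p^k\,Y_k(\pi\Lambda^p)^{-1}Y_k(\pi\Lambda).$$
Let $\mathcal H$ be the product of the $H_{\{w\le k\}}$, where $k$ runs through $w(M)$ up to and including its first element that is $\ge n$.

**Corollary 2.** *Let $p\equiv1\pmod D$. Then $\mathcal H\not\equiv0\pmod p$. If $\mathcal H(\bar\lambda)\ne0$, then for every $k\le n$ the slope-$k$ part of $L(T)^{(-1)^{n+1}}$ is*
$$\prod_{j=0}^n\det\big(1-q^jT\,(\mathcal F_{k-j})_\lambda\big)^{(-1)^j\binom nj},$$
*and $L(T)^{(-1)^{n+1}}$ is the product of these parts.*

*Proof.* By (a) and (c), the factor attached to $J=\{w=k\}$ has $\#J$ slopes, each at most $k$, with sum $k\cdot\#J$. So it is pure of slope $k$. Now apply (1). The last assertion holds because all zeros and poles of $L$ have slope in $[0,n]$ [Ke, §5.4]. ∎

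For example, let $\mathcal P\subset\mathbb R^{n-1}$ be a full-dimensional lattice polytope and $A=\{1\}\times(\mathcal P\cap\mathbb Z^{n-1})$. For $\gamma=0$ we have $L(T)=Z(\mathcal V,qT)/Z(\mathbb G_m^{n-1},T)$, where $\mathcal V$ is the toric hypersurface with coefficients $\bar\lambda$. All circuits have $|\ell|=0$, so any regular triangulation may be used. Polygons and dilates of the standard simplex have regular unimodular triangulations. For them Corollary 2 applies in every characteristic.

## 3. Leading terms

For rational $\mu\in C$ put
$$C_\mu=\{\ell\in\mathbb R^A:\ A\ell=0,\ \ell_a\ge0\text{ whenever }v(\mu)_a=0\},$$
and let $E=D^{-1}\mathbb Z^A\cap\sum_{\mu\in M}C_\mu$.

**Lemma 3.**

(i) *$v(\mu)$ is unique and rational, with linearly independent support. Moreover $h\cdot\ell>0$ for $0\ne\ell\in C_\mu$, and $|v(\mu)|=w(\mu)$.*

(ii) *If $u\ge0$ is rational and $\operatorname{supp}u\subset\operatorname{supp}v(\mu)$, then $v(Au)=u$.*

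(iii) *The monoid $E$ is left-finite, and $h\cdot\ell>0$ for $0\neq\ell\in E$.*

*Proof.* (i) The minimizers form a compact face of a rational polyhedron. As $h$ separates rational points, this face is a vertex. Its support is therefore independent, and Cramer's rule shows that $D$ exists.

If $0\ne\ell\in C_\mu$, then $v(\mu)+\varepsilon\ell\ge0$ for small $\varepsilon>0$. Uniqueness gives $h\cdot\ell>0$.

Suppose $u\ge0$, $Au=\mu$ and $|u|<|v(\mu)|$. Like any vector in $\ker A$, the vector $u-v(\mu)$ is a sum of circuits whose signs agree with its own. These circuits lie in $C_\mu$. One of them has $|\ell|<0$, hence $h\cdot\ell<0$, a contradiction.

(ii) The vector $\ell=v(Au)-u$ lies in $C_\mu$ and has $h\cdot\ell\le0$, so it is zero.

(iii) There are finitely many cones $C_\mu$. Their sum is generated by finitely many vectors on which $h$ is positive. ∎

Thus $K[[E]]\subset K((\Lambda))$ and $\mathcal O[[E]]\subset\mathcal N$ are rings, in which a series with invertible constant term is invertible.

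By (ii), $v(p\mu)=pv(\mu)$ and $v(\mu')=\lfloor v(\mu)\rfloor+\{pv(\mu)\}$. Let $S$ be admissible. For each fractional part $c$ occurring in $v(S)$, put $I_c=\{j\in\mathbb N^A:j+c\in v(S)\}$. Admissibility and (ii) give:
$$I_c\text{ is closed downwards in }\mathbb N^A,\qquad c\mapsto c'\text{ permutes the occurring }c,\qquad I_{c'}=I_c.\tag{3}$$
In particular each such $c$ is $p$-integral, so $G$ is well defined. Also, $G_{\mu\nu}=0$ for $\mu\in S$ and $\nu\notin S$.

**Lemma 4.** *We have $\Lambda^{v(\nu)}Y_{\mu\nu}\in\mathbb Q[[E]]$. Its constant term is $1$ if $\mu=\nu$, and is $0$ unless $v(\nu)-v(\mu)\in\mathbb N^A$. Hence every finite principal block of $Y$ is invertible.*

*Proof.* We have $b(0,u)=0$ unless $u\in\mathbb N$. So every exponent $u$ of $Y_{\mu\nu}$ satisfies $u+v(\nu)\in C_\mu$. The constant term is $\prod_ab(v(\mu)_a,-v(\nu)_a)$. By (2), $b(j+c,-i-c)$ is the coefficient of $s^j$ in a monic polynomial of degree $i$. Thus the matrix of constant terms is unitriangular when $M$ is ordered by weight. ∎

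**Lemma 5.** *For admissible $S$, the determinant $\det(\epsilon_{pv(\mu)-v(\nu)})_{\mu,\nu\in S}$ is a $p$-adic unit. It is the coefficient of $\Lambda^{(p-1)\sum_Sv(\mu)}$ in $H_S$.*

*Proof.* If $u\ge0$ and $Au=p\mu-\nu$, then $u+v(\nu)-pv(\mu)\in C_\mu$. With Lemma 3(iii), this gives the second assertion.

For the first, work in $\mathbb F_p[[t]]$. Put $\vartheta=t\,d/dt$ and $z=\sum_{i\ge1}t^{p^i}$. Then $\vartheta\,\mathrm{AH}=(t+z)\mathrm{AH}$, so
$$t^{i+1}\mathrm{AH}=(\vartheta-i-z)(t^i\mathrm{AH}).$$
For $0\le r<p$, let $\Pi_r$ keep the terms with exponent $\equiv r\pmod p$. It commutes with multiplication by $z$, and $\Pi_r\vartheta=r\Pi_r$. Hence
$$\Pi_r(t^i\mathrm{AH})=(r-z)(r-1-z)\cdots(r-i+1-z)\,\Pi_r\mathrm{AH}.$$
The factor in front is a polynomial of degree $i$ in $z$, and $z^m\Pi_r\mathrm{AH}$ begins with $t^{r+pm}/r!$. Therefore the matrix $\mathsf e_r=(\epsilon_{r+pj-i})_{j,i\ge0}$ over $\mathbb F_p$ is a lower triangular matrix times an upper triangular one, both with nonzero diagonal entries.

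In our determinant, a row with fractional part $c$ is supported on the columns with fractional part $c'$. By (3), it suffices to treat each of these blocks. The block is the $I_c\times I_c$ submatrix of $\bigotimes_a\mathsf e_{r_a}$, where $r=pc-c'$. As $I_c$ is closed downwards, the triangular factorization of the tensor product restricts to $I_c$. So the block is invertible. ∎

## 4. Identities in one variable

Call a power series $\sum\phi_mt^m$ *overconvergent* if $\operatorname{ord}\phi_m\ge\varepsilon m-O(1)$ for some $\varepsilon>0$.

**Lemma 6.** *There are $\hat\theta\in\mathrm{AH}(\pi t)+p\mathbb Z_p[[\pi t]]$ and $\eta_0,\eta_1\in1+p\mathbb Z_p[[\pi t]]$ such that, with $\eta(t)=\eta_0(t)\eta_1(t^p)$,*
$$\hat\theta(t)=\theta(t)\,\eta(t)/\eta(t^p).$$
*In particular $\theta,\hat\theta,\eta^{\pm1}$ are overconvergent.*

*Proof.* We use Dwork's Artin–Hasse splitting function [D62]. Substituting $t=\pi x$ in $\pi^{-1}\sum t^{p^i}/p^i$ gives a restricted power series over $\mathbb Z_p$ congruent to $x-x^p$ modulo $p$. By Hensel's lemma, $\sum t^{p^i}/p^i$ has a zero $\kappa\in\pi(1+p\mathbb Z_p)$. Put
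$$\kappa_j=\sum_{i\le j}\kappa^{p^i}/p^i=-\sum_{i>j}\kappa^{p^i}/p^i\in\pi\mathbb Q_p,$$
so that $\operatorname{ord}\kappa_j\ge p^{j+1}/(p-1)-j-1$. Define
$$\hat\theta=\mathrm{AH}(\kappa t),\qquad\eta_0=\exp\big((\kappa-\pi)t\big),\qquad\eta_1=\exp\sum_{j\ge1}\kappa_jt^{p^{j-1}} .$$
Since $\eta(t)\exp(\pi t)=\exp\sum_{j\ge0}\kappa_jt^{p^j}$, the stated identity holds.

For $j\ge1$ we have $\operatorname{ord}(\kappa_j/\pi^{p^{j-1}})\ge p^{j-1}(p+1)-j-1\ge1$. So $\log\eta_0$ and $\log\eta_1$ lie in $p\mathbb Z_p[[\pi t]]$. Finally, $p^m/m!\in p\mathbb Z_p$ for all $m\ge1$, also when $p=2$. ∎

Call a two-sided series $\sum_{u\in-c+\mathbb Z}a_ut^u$ *tempered* if $\operatorname{ord}a_u\ge-O(\log(2+u^2))$. Tempered series can be multiplied by overconvergent series, and the product is tempered. This multiplication is associative and obeys the Leibniz rule.

For $p$-integral $x\in D^{-1}\mathbb N$ put $g_x(t)=\sum_ub(x,u)(\pi t)^u$.

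**Lemma 7.** *The series $g_x$ is tempered. If $x=j+c$ with $j=\lfloor x\rfloor$ and $c'=\{pc\}$, then*
$$\theta(t)\,g_{j+c}(t^p)=p^j\pi^{(p-1)c}\sum_{i=0}^j\big([s^{j-i}]\Gamma_p(c'-s)\big)\,g_{i+c'}(t).$$

*Proof.* In (2), each nonzero $l-c$ has valuation $O(\log(2+|m|))$. Counting the $l$ with $p^k\mid l-c$ for each $k$ shows that these valuations sum to $|m|/(p-1)+O(\log(2+|m|))$. The main term is cancelled by $\pi^m$. Writing $s+l-c=(l-c)(1+s/(l-c))$ for $l\neq c$ and extracting $[s^j]$ proves temperedness.

Now put
$$\mathbf g_c(s;t)=\sum_{j\ge0}g_{j+c}(t)s^j=\sum_{u\in-c+\mathbb Z}\frac{\Gamma(1-c+s)}{\Gamma(1+u+s)}(\pi t)^u .$$
It is killed by $\vartheta+s-\pi t$, where $\vartheta=t\,d/dt$. Hence $\theta(t)\mathbf g_c(s;t^p)$ and $\mathbf g_{c'}(ps;t)$ are both killed by $\vartheta+ps-\pi t$, and both have exponents in $-c'+\mathbb Z$.

The coefficients of such a series satisfy $(u+ps)a_u=\pi a_{u-1}$ in the domain $K[[s]]$, so they are determined by $a_{-c'}$. Write $\theta=\sum\theta_mt^m$ and $r=pc-c'$. Comparing coefficients of $t^{-c'}$ gives
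$$\theta(t)\mathbf g_c(s;t^p)=\pi^{c'-c}\,\Phi(s-c)\,\mathbf g_{c'}(ps;t),\qquad\Phi(z)=\sum_{i\ge0}\theta_{r+pi}\,\pi^{-i}z(z-1)\cdots(z-i+1).$$

The series $\Phi$ converges uniformly on $\mathbb Z_p$. For $m\in\mathbb N$, the coefficient of $t^{r+pm}$ in $\theta(t)\exp(\pi t^p)=\exp(\pi t)$ gives
$$\Phi(m)=\pi^r\frac{(-p)^m\,m!}{(r+pm)!}=\pi^r\,\Gamma_p(-r-pm).$$
By continuity, $\Phi(s-c)=\pi^r\Gamma_p(c'-ps)$ for $s\in\mathbb Z_p$.

This is also an identity of Taylor series at $s=0$. Indeed, as a polynomial in $s/p^N$, the product $(s-c)\cdots(s-c-i+1)$ has coefficients of valuation at least $\sum_{k=1}^N\lfloor i/p^k\rfloor$. Since $\theta$ is overconvergent, $\Phi(s-c)$ converges in the Tate algebra $K\langle s/p^N\rangle$ for large $N$. Thus
$$\theta(t)\mathbf g_c(s;t^p)=\pi^{(p-1)c}\,\Gamma_p(c'-ps)\,\mathbf g_{c'}(ps;t).$$
Take the coefficient of $s^j$. ∎

## 5. Splitting the Dwork matrix

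Fix a nonempty admissible $S$. Put $\bar S=M\setminus S$, $k=k(S)$ and $\mathcal R=\mathcal R_{H_S}$. Let $\sigma$ be the $K$-linear substitution $\Lambda\mapsto\Lambda^p$. It preserves $\mathcal R$, because $H_S^\sigma\equiv H_S^p\pmod p$.

A matrix $X$ indexed by subsets of $M$ has **type $(i,j)$** if
$$X_{\mu\nu}\in\mathcal R\cap\Lambda^{p^iv(\mu)-p^jv(\nu)}\mathcal O[[E]]$$
and each row tends to $0$ $\varpi$-adically. Both sets in this intersection are closed in $\mathcal N$. We use the following rules.

* The matrices of a given type and shape form a $\varpi$-adically complete module.
* A product of types $(i,j)$ and $(j,l)$ converges and has type $(i,l)$. Such products are associative. The map $\sigma$ raises both indices by one.
* Elements of $\mathcal R$ have integer exponents, and $E\subset\ker A$. So $X_{\mu\nu}=0$ unless $p^i\mu-p^j\nu\in\mathbb Z^n$.
* Call a matrix of type $(i,j)$ a *unit* if it has an inverse of type $(j,i)$. By the geometric series, a matrix of the same type that is congruent to a unit modulo $\varpi$ is a unit.

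For an overconvergent $\phi$, put $\phi_u=\prod_a\phi_{u_a}$ for $u\in\mathbb N^A$. Define two $M\times M$ matrices by
$$[\phi]_{\mu\nu}=\pi^{w(\nu)-w(\mu)}\sum_{Au=\mu-\nu}\phi_u\Lambda^u,\qquad\Psi[\phi]_{\mu\nu}=\pi^{w(\nu)-w(\mu)}\sum_{Au=p\mu-\nu}\phi_u\Lambda^u .$$
Then $\Psi[\phi]=P\,N[\phi]$, where $P=\operatorname{diag}(\pi^{(p-1)w(\mu)})$ and $N[\phi]_{\mu\nu}=[\phi]_{p\mu,\nu}$.

Suppose $\phi\in\mathbb Z_p[[\pi t]]$. In $[\phi]_{\mu\nu}$ we have $u+v(\nu)-v(\mu)\in C_\mu$, and the coefficient of $\Lambda^u$ has valuation at least
$$\frac{|u|+w(\nu)-w(\mu)}{p-1}\ge0.$$
So $[\phi]$ has type $(0,0)$ and $N[\phi]$ has type $(1,0)$. Their entries converge on the whole closed unit polydisk. Modulo $p$, both matrices depend only on $\phi$ modulo $p\mathbb Z_p[[\pi t]]$.

For $\phi,\chi\in\mathbb Z_p[[\pi t]]$ we have
$$\Psi[\phi(t^p)\chi(t)]=[\phi]^\sigma\,\Psi[\chi].$$
Indeed, if $u,m\in\mathbb N^A$ and $A(pu+m)=p\mu-\nu$, then the intermediate index $\mu-Au=(\nu+Am)/p$ lies in $M$.

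Put $\alpha=\Psi[\hat\theta]$, the Dwork matrix, and $\alpha_1=\Psi[\hat\theta/\eta]$. With $N=N[\hat\theta]$ and $N_1=N[\hat\theta/\eta_0]$, Lemma 6 gives
$$\alpha=PN,\qquad\alpha_1=[\eta_1^{-1}]^\sigma PN_1,\qquad N_1\equiv N,\quad[\eta_1^{-1}]\equiv I\pmod p.\tag{4}$$
The matrix $\alpha_1$ will take us from Artin–Hasse series back to classical hypergeometric series, even when $p=2$.

Modulo $\varpi$, the block $N_{SS}$ is the matrix defining $H_S$, so it is invertible over $\mathcal R$. By Lemma 5, the matrix $(\Lambda^{v(\nu)-pv(\mu)}N_{\mu\nu})_{\mu,\nu\in S}$ is invertible over $\mathcal O[[E]]$. Inverses over $\mathcal N$ are unique, so $N_{SS}$ is a unit.

Call an $S\times M$ matrix $\Xi$ *normalized* if it has type $(0,0)$ and $\Xi_{SS}=I$.

**Proposition 8.** *There are a normalized $\Xi$ and a unit $U_1$ of type $(1,0)$ such that*
$$\Xi^\sigma\alpha=U\Xi,\qquad U=P_{SS}U_1 .$$
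*Put $Q=U^{-1}\Xi^\sigma\alpha_1$. Then $Q_{SS}$ is invertible and $\det Q_{SS}\in\mathcal O[[E]]^\times$. Both $Q$ and $Q_{SS}^{-1}$ have type $(0,0)$ after multiplication by a power of $p$.*

*Proof.* For normalized $\Xi$, put $\tilde\Xi=P_{SS}^{-1}\Xi^\sigma P$. If $\mu\in S$, $\nu\in\bar S$ and $\Xi_{\mu\nu}\ne0$, then $\nu-\mu\in\mathbb Z^n$, so $w(\nu)\ge w(\mu)+1/D$. Hence $\tilde\Xi$ has type $(1,1)$ and is congruent to $(I,0)$ modulo $\varpi$. For the same reason, a congruence modulo $\varpi^m$ between two normalized matrices becomes a congruence modulo $\varpi^{m+1}$ under $\Xi\mapsto\tilde\Xi$.

The block $(\tilde\Xi N)_{SS}$ is congruent to $N_{SS}$, so it is a unit. Therefore
$$\Xi\longmapsto(\tilde\Xi N)_{SS}^{-1}\,\tilde\Xi N$$
is a contraction of the complete space of normalized matrices. Its fixed point satisfies the first assertion, with $U_1=(\tilde\Xi N)_{SS}$.

By (4), $\Xi[\eta_1^{-1}]\equiv\Xi\pmod p$. So $\Xi[\eta_1^{-1}]=U_0\Xi_1$, with $U_0$ a unit of type $(0,0)$ and $\Xi_1$ normalized. Hence
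$$Q=U_1^{-1}\,\big(P_{SS}^{-1}U_0^\sigma P_{SS}\big)\,\tilde\Xi_1N_1 .$$
The block $(\tilde\Xi_1N_1)_{SS}$ is congruent to $N_{SS}$, so it is a unit. The remaining assertions follow. ∎

Order the indices as $S,\bar S$, and put $V=\begin{pmatrix}I&\Xi_{S\bar S}\\0&I\end{pmatrix}$, a unit of type $(0,0)$. Then
$$V^\sigma\alpha V^{-1}=\begin{pmatrix}U&0\\ *&B\end{pmatrix},\tag{5}$$
where $B$ is $P_{\bar S\bar S}$ times a matrix of type $(1,0)$. Consequently:
$$\text{a row of }B\text{ indexed by }M^{(i)}\text{ is supported on }M^{(i+1)}\text{ and has valuation}\ge k_i+1/D.\tag{6}$$

## 6. Proof of Theorem 1

Let $\mathsf Y$ be the $S\times M$ matrix
$$\mathsf Y_{\mu\nu}=\pi^{w(\nu)}Y_{\mu\nu}(\pi\Lambda)=\pi^{w(\nu)}\sum_{Au=-\nu}\ \prod_a\big([t^{u_a}]\,g_{v(\mu)_a}\big)\Lambda^u .$$
Define $\hat{\mathsf Y}$ by the same sum with each $g_x$ replaced by $\hat g_x=\eta g_x$.

Since $g_0$ and $\hat g_0$ are power series, the $(\mu,\nu)$ entries of both matrices lie in $\Lambda^{-v(\nu)}K[[E]]$. For fixed $\ell\in E$, temperedness shows that the coefficient of $\Lambda^{\ell-v(\nu)}$ has valuation at least
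$$w(\nu)/(p-1)-O(\log(2+w(\nu))).$$
So this coefficient tends to $0$ as $\nu\to\infty$.

Each $\ell$ has only finitely many decompositions as a sum of two elements of $E$. We may therefore multiply these matrices on the right by matrices of type $(0,0)$, and their $\sigma$-images by matrices of type $(1,1)$ or $(1,0)$. The products converge coefficientwise, have the same decay property, and are associative.

Write $G$ for $G_{SS}$.

**Proposition 9.** *We have $\mathsf Y=\hat{\mathsf Y}_{SS}\,Q$ and $\hat{\mathsf Y}_{SS}^\sigma\,U=G\,\hat{\mathsf Y}_{SS}$.*

*Proof.* **Step 1.** We show that
$$\hat{\mathsf Y}^\sigma\alpha=G\hat{\mathsf Y},\qquad\hat{\mathsf Y}^\sigma\alpha_1=G\mathsf Y.\tag{7}$$
Let $\phi$ be $\hat\theta$ or $\hat\theta/\eta$. The coefficient of $\Lambda^z$ in $(\hat{\mathsf Y}^\sigma\Psi[\phi])_{\mu\nu}$ vanishes unless $Az=-\nu$. In that case it is
$$\pi^{w(\nu)}\sum_{pu+m=z}\phi_m\prod_a[t^{u_a}]\,\hat g_{v(\mu)_a},$$
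summed over $u\in-v(\mu)+\mathbb Z^A$ and $m\in\mathbb N^A$ with $-Au\in M$.

The last condition is automatic, since $-Au=(\nu+Am)/p\in C$ and $-Au\in\mu+\mathbb Z^n$. The terms tend to $0$, so the sum factors as
$$\pi^{w(\nu)}\prod_a[t^{z_a}]\big(\phi(t)\,\hat g_{v(\mu)_a}(t^p)\big).$$
By Lemma 6, $\phi(t)\hat g_x(t^p)$ equals $\eta(t)\theta(t)g_x(t^p)$ in the first case and $\theta(t)g_x(t^p)$ in the second. Lemma 7 and (3) now give (7).

**Step 2.** We bound the powers of $G^{-1}$. Group the elements of $S$ by the value of $\big|\lfloor v(\mu)\rfloor\big|$. Then $G$ is block triangular. The only nonzero entries in its diagonal blocks are the $G_{\mu\mu'}$, and $\operatorname{ord}G_{\mu\mu'}=w(\mu)$.

Hence $G$ is invertible, and the valuation of each eigenvalue is the mean of $w$ over a cycle of $\mu\mapsto\mu'$. Such a mean is at most $k$. By Cayley–Hamilton, $\operatorname{ord}G^{-m}\ge-mk-O(1)$.

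**Step 3.** Write $\hat{\mathsf Y}V^{-1}=(\hat{\mathsf Y}_{SS},W)$. We show that $W=0$. By (5) and (7), $W^\sigma B=GW$. Expand
$$W_{\mu\nu}=\Lambda^{-v(\nu)}\sum_{\ell\in E}(W_\ell)_{\mu\nu}\Lambda^\ell,\qquad B_{\mu\nu}=\Lambda^{pv(\mu)-v(\nu)}\sum_{\ell\in E}(B_\ell)_{\mu\nu}\Lambda^\ell .$$
Each $W_\ell$ has bounded entries, and
$$GW_\ell=\sum_{p\ell_1+\ell_2=\ell}W_{\ell_1}B_{\ell_2}.$$

For $\ell=0$ this gives $W_0=G^{-m}W_0B_0^m$ for all $m$. By (6), $\operatorname{ord}B_0^m\ge m(k+1/D)$ whenever $e\mid m$. Step 2 then forces $W_0=0$.

For $\ell\ne0$, every $\ell_1$ in the sum satisfies $h\cdot\ell_1<h\cdot\ell$. Induction over the left-finite set $E$ gives $W=0$.

**Step 4.** We now know that $\hat{\mathsf Y}=\hat{\mathsf Y}_{SS}\Xi$. The $S$-columns of the first identity in (7) give $\hat{\mathsf Y}_{SS}^\sigma U=G\hat{\mathsf Y}_{SS}$. The second identity gives
$$G\mathsf Y=\hat{\mathsf Y}^\sigma_{SS}\,\Xi^\sigma\alpha_1=\hat{\mathsf Y}^\sigma_{SS}\,UQ=G\hat{\mathsf Y}_{SS}\,Q .$$
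Cancel $G$. ∎

By Lemma 4, $\mathsf Y_{SS}$ is invertible, and hence so is $\hat{\mathsf Y}_{SS}$. Proposition 9 yields
$$\mathsf F_S:=(\mathsf Y_{SS}^\sigma)^{-1}G\,\mathsf Y_{SS}=(Q_{SS}^\sigma)^{-1}\,U\,Q_{SS},\qquad\mathsf Y_{SS}^{-1}\mathsf Y=Q_{SS}^{-1}Q.\tag{8}$$
Both matrices therefore have entries in $\mathcal R[1/p]$. The matrix $\mathcal F_S$ is conjugate to $\mathsf F_S$ by the constant matrix $\operatorname{diag}(\pi^{w(\mu)})$. This proves (b) when $S_-=\emptyset$.

**The trace formula.** The matrix $\alpha_\lambda$ is defined for every $\bar\lambda$. Because of the factor $P$, it acts completely continuously on row vectors tending to $0$. The $(\mu,\mu)$ entry of $\alpha_\lambda^m$ is the coefficient of $X^{(q^m-1)\mu}$ in
$$\prod_{i<em}\prod_a\hat\theta\big((\lambda_aX^a)^{p^i}\big).$$
At $X=\hat x$ the factors $\eta$ cancel, and this product equals $\zeta^{\operatorname{Tr}f_{\bar\lambda}(x)}$ by Dwork's splitting property [D62]. Orthogonality of characters gives $\Sigma_m=(q^m-1)^n\operatorname{Tr}\alpha_\lambda^m$. By Serre's Fredholm theory [Se],
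$$\mathscr C(T)=\det(1-T\alpha_\lambda).$$

**Part (c) when $S_-=\emptyset$.** Let $H_S(\bar\lambda)\ne0$. Then all $\lambda^{p^i}$ lie in $\mathcal D_{H_S}$. Evaluate (5) at these points and multiply. Since $\lambda^q=\lambda$ and $V$ preserves each class $M^{(i)}$,
$$\mathscr C(T)=\det(1-TU_\lambda)\det(1-TB_\lambda).$$
By (6), $\operatorname{ord}B_\lambda\ge e(k+1/D)$, so all slopes of the second factor exceed $k$.

The columns of $U^{-1}=U_1^{-1}P_{SS}^{-1}$ indexed by $S^{(i)}$ are supported on $S^{(i+1)}$ and have valuation at least $-k_i$. Hence $\operatorname{ord}U_\lambda^{-1}\ge-ek$, and all slopes of the first factor are at most $k$. By (8), $U_\lambda$ is conjugate to $(\mathcal F_S)_\lambda$. This proves (c) in this case.

**Part (a).** Lemma 5 gives $H_S\not\equiv0\pmod p$. If $H_S(\bar\lambda)\ne0$, the factorization above shows that $(r(S),y(S))$ is a vertex, since $\operatorname{ord}\det U_\lambda=e\,y(S)$.

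Conversely, suppose $H_S(\bar\lambda)=0$, and put $r=r(S)$. By Cauchy–Binet, the coefficient of $(-T)^r$ in $\mathscr C$ is
$$\sum\ \prod_{i=0}^{e-1}\det P_{I_iI_i}\cdot\det N_{I_iI_{i+1}}\big(\lambda^{p^{e-1-i}}\big),$$
summed over $r$-element sets $I_i\subset M^{(i)}$ with $I_e=I_0$.

The set $S^{(i)}$ is the unique $r$-element subset of $M^{(i)}$ of least total weight. So every term other than the one with all $I_i=S^{(i)}$ has valuation greater than $e\,y(S)$. The reductions of the $\det N_{S^{(i)}S^{(i+1)}}$ are polynomials over $\mathbb F_p$ whose product over a minimal period is $\pm H_S$. One of them vanishes at $\bar\lambda$, hence at all its conjugates. The remaining term therefore also has valuation greater than $e\,y(S)$, and $(r,y(S))$ is not a vertex.

**Parts (b) and (c) in general.** Let $\mathsf Y_J$ be the Schur complement of $\mathsf Y_{S_-S_-}$ in $\mathsf Y_{SS}$. Then
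$$\mathsf Y_{SS}=\begin{pmatrix}\mathsf Y_{S_-S_-}&0\\ *&\mathsf Y_J\end{pmatrix}V_-,\qquad V_-=\begin{pmatrix}I&\mathsf Y_{S_-S_-}^{-1}\mathsf Y_{S_-J}\\0&I\end{pmatrix}.$$
By (8) applied to $S_-$, the matrices $V_-^{\pm1}$ have entries in $\mathcal R_H[1/p]$ and preserve the classes $M^{(i)}$. Since $G_{S_-J}=0$,
$$V_-^\sigma\,\mathsf F_S\,V_-^{-1}=\begin{pmatrix}\mathsf F_{S_-}&0\\ *&(\mathsf Y_J^\sigma)^{-1}G_{JJ}\mathsf Y_J\end{pmatrix}.$$
The last block is a constant diagonal conjugate of $\mathcal F_J$, which proves (b). Evaluating and multiplying gives
$$\det\big(1-T(\mathcal F_S)_\lambda\big)=\det\big(1-T(\mathcal F_{S_-})_\lambda\big)\det\big(1-T(\mathcal F_J)_\lambda\big).$$
So (c) follows from the case already proved. ∎

## 7. Two applications

Put $\tau_S=\det Y_{SS}$. By (8), $\tau_S(\pi\Lambda)/\tau_S(\pi\Lambda^p)$ is a unit of $\mathcal R_{H_S}[1/p]$. For a series $\tau$, write $\langle\tau\rangle_\lambda$ for the value at $\lambda$ of the continuation of $\tau(\pi\Lambda)/\tau(\pi\Lambda^q)$, when it exists.

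### Integrality

**Corollary 10.** *Let $S$ be admissible and put $\tau=\Lambda^{\sum_Sv(\mu)}\tau_S$. Then $\tau(\pi\Lambda)\in\mathcal O[[E]]$. If $\gamma=0$, $D=1$ and $A$ lies in an affine hyperplane missing $0$, then $\tau$ has coefficients in $\mathbb Z$.*

*Proof.* Take determinants in (8). We have $\operatorname{ord}\det G=\operatorname{ord}\det P_{SS}$ and $\det Q_{SS}\in\mathcal O[[E]]^\times$. Hence $\rho=\tau(\pi\Lambda)/\tau(\pi\Lambda^p)$ lies in $\mathcal O[[E]]$. By Lemma 4, $\tau$ has constant term $1$. So $\tau(\pi\Lambda)=\prod_{i\ge0}\rho^{\sigma^i}$ is integral.

In the second situation $|\ell|=0$ on $E$, so $\tau(\pi\Lambda)=\tau(\Lambda)$. Moreover $S$ is then admissible for every prime. ∎

### Simplicial sets and Wronskians

Call $A$ *simplicial* if each facet of $\Delta$ missing $0$ contains exactly $n$ points of $A$. Let $A_0$ be the set of points of $A$ on these facets. In this case $v(\mu)$ is the only $u\ge0$ with $Au=\mu$ and $|u|=w(\mu)$.

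Only $u=pv(\mu)-v(\nu)$ can then occur in the definition of $H_S$. So $H_S$ is a unit times a monomial in the $\Lambda_a$ with $a\in A_0$. *Thus the formulas of Theorem 1 hold whenever $\bar\lambda_a\ne0$ for all $a\in A_0$.*

Assume this, together with $\gamma=0$ and $p\equiv1\pmod D$. Let $\mathrm{Gr}=\bigoplus_{\mu\in M}\mathbb Q\,\xi^\mu$ be the graded ring in which $\xi^\mu\xi^\nu=\xi^{\mu+\nu}$ if $w(\mu+\nu)=w(\mu)+w(\nu)$, and $\xi^\mu\xi^\nu=0$ otherwise. Put $s_a=\xi^a$ for $a\in A_0$, put $s_a=0$ for other $a$, and let $Z_i=\sum_aa_is_a$.

By Kouchnirenko's theorem [Ko; AS89, §2], $\mathrm{Gr}$ is a finite free module over the polynomial ring $\mathbb Q[Z_1,\dots,Z_n]$. Choose a basis of monomials $\xi^\beta$, $\beta\in\mathcal B$. Define series $W_{\beta\nu}$ and determinants $\mathcal W_k$ by
$$\sum_\mu Y_{\mu\nu}\,\xi^\mu\equiv\sum_{\beta\in\mathcal B}W_{\beta\nu}\,\xi^\beta\pmod{Z_1,\dots,Z_n},\qquad\mathcal W_k=\det(W_{\beta\nu})_{\beta,\nu\in\mathcal B\cap\{w\le k\}} .$$

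**Corollary 11.** *Under these assumptions, the product of the reciprocal roots of $L(T)^{(-1)^{n+1}}$ of slope at most $k$, with multiplicity, is*
$$\langle\mathcal W_k\rangle_\lambda\prod_{\beta\in\mathcal B,\ w(\beta)\le k}G_{\beta\beta}^{\,e}.$$

*Proof.* Define a $\mathbb Q((\Lambda))$-linear map $\mathcal I$ by $\mathcal I(X^\nu)=\sum_\mu Y_{\mu\nu}\xi^\mu$. We have $b(x,u-1)=u\,b(x,u)+b(x-1,u)$, where the last term is omitted if $x<1$. Therefore
$$\Lambda_a\,\mathcal I(X^{\nu+a})=\Big(\Lambda_a\frac{\partial}{\partial\Lambda_a}+s_a\Big)\mathcal I(X^\nu).\tag{9}$$
Multiply by $a_i$ and sum over $a$. This gives $\mathcal I\nabla_i=Z_i\mathcal I$, where $\nabla_iX^\nu=\nu_iX^\nu+\sum_aa_i\Lambda_aX^{\nu+a}$.

Consider the elements $\nabla^mX^\beta$ with $m\in\mathbb N^n$, $\beta\in\mathcal B$ and $|m|+w(\beta)\le k$. Up to monomial factors, their top-weight parts are the images of the $Z^m\xi^\beta$ under $\xi^\mu\mapsto\Lambda^{v(\mu)}X^\mu$. So they form a basis of the span of the $X^\nu$ with $w(\nu)\le k$. The transition determinant is a nonzero constant times a monomial in the $\Lambda_a$, $a\in A_0$. Its exponents are integers, since it is a polynomial. Write $\sim$ for equality up to such factors and their inverses.

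Truncate $\mathcal I$ at weight $k$. In the bases $\nabla^mX^\beta$ and $Z^m\xi^\beta$ it is block triangular with respect to $m$, and the diagonal blocks have determinants $\mathcal W_{k-|m|}$. With $\tau_k=\tau_{\{w\le k\}}$ we get
$$\tau_k\sim\prod_{m\in\mathbb N^n}\mathcal W_{k-|m|},\qquad\text{hence}\qquad\mathcal W_k\sim\prod_{j=0}^n\tau_{k-j}^{(-1)^j\binom nj}.$$
The relation $\sim$ does not affect $\langle\cdot\rangle_\lambda$, because $\lambda_a^{q-1}=1$ for $a\in A_0$.

By Theorem 1, the reciprocal zeros of $\mathscr C$ of slope at most $k$ have product $\langle\tau_k\rangle_\lambda\prod_{w(\mu)\le k}G_{\mu\mu}^e$. The entry $G_{\mu\mu}$ depends only on $\{v(\mu)\}$ and $w(\mu)$. Multiplication by $Z_i$ preserves the first and raises the second by $1$. So the multisets $\{G_{\mu\mu}\}$ and $\{p^{|m|}G_{\beta\beta}\}$ coincide. Now apply (1). ∎

**Hyperkloosterman sums.** Let $f=X_1+\dots+X_n+\bar z/(X_1\cdots X_n)$ with $\bar z\in\mathbb F_q^\times$. Here $D=1$, and $L^{(-1)^{n+1}}=\prod_{i=0}^n(1-\omega_iT)$ with $\omega_i$ of slope $i$ [AS19].

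We have $\mathrm{Gr}=\mathbb Q[s_0,\dots,s_n]/(s_0\cdots s_n)$ and $Z_i=s_i-s_0$. The monomials $s_1\cdots s_j$ with $0\le j\le n$ form a basis. Using (9), we find that $\mathcal W_k$ is, up to a monomial, the following Wronskian in $z=\prod_a\Lambda_a$:
$$\mathrm{Wr}_k(z)=\det\Bigg([s^i]\sum_{m\ge0}\frac{(m+s)^j\,z^m}{\big((1+s)\cdots(m+s)\big)^{n+1}}\Bigg)_{0\le i,j\le k}.$$
So for **every** prime $p$ and every $0\le k\le n$, the ratio below converges on the closed unit disk, and
$$\omega_0\omega_1\cdots\omega_k=q^{k(k+1)/2}\ \frac{\mathrm{Wr}_k(\pi^{n+1}z)}{\mathrm{Wr}_k(\pi^{n+1}z^q)}\bigg|_{z=\hat z},$$
where $\hat z$ is the Teichmüller lift of $\bar z$. This gives each $\omega_k$, without the hypothesis $p>n+1$ of [ASZ].
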